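\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Complete Flat Surfaces with Finitely Many Isolated Singularities in Hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the maximum principle for subharmonic functions to classify the complete embedded flat surfaces in $\HH$ with one end and finitely many isolated singularities. This reproves the theorem of Corro, Mart\'inez and Mil\'an for one singularity and corrects their theorem for two, which is false as stated.
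\end{abstract}

\section{Introduction}

Flat surfaces in $\HH$ are locally convex and can be described by holomorphic data, see \cite{GMM} and \cite{KUY}. A complete regular one is a horosphere or a cylinder about a geodesic, so the global theory is concerned with surfaces that have singularities. G\'alvez and Mira \cite{GMi} found the local shape of an embedded isolated singularity. Corro, Mart\'inez and Mil\'an \cite{CMM} then considered complete embedded surfaces with one end. Their classification says that such a surface is a rotational \emph{half hourglass} if it has one singularity, and is one of their \emph{canonical examples}, built from theta functions, if it has two.

The goal of this paper is a simpler proof of the classification. Its second half, however, has to be corrected: \emph{Theorem 4.2 of \cite{CMM} is false as stated}. Every canonical example stays at bounded distance from a geodesic, and there are surfaces with two singularities which do not (Corollary \ref{counter}).

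We prove that, for any number of singularities, the surface is determined by its point at infinity, its singular points and a number $\beta\in(0,1]$, and we find exactly which data occur. With two singularities there are three parameters up to congruence, and the canonical examples form part of the case $\beta=1$. This count agrees with the solution of the Weyl problem (see \cite{Z}, which we do not use), since a flat metric on the plane with two cone points depends on two angles and a distance.

The idea is to keep the normal directions at the singular points, instead of removing these points. The set of all normals is then conformally a plane, and Liouville's theorem shows that the Gauss map is a M\"obius transformation. The surface is thus described by one subharmonic function on $\C$, which turns out to be the largest one of its growth below an explicit obstacle. We need neither the local theory of \cite{GMi}, nor the asymptotic analysis of irregular ends taken in \cite{CMM} from \cite{Yu}, nor a period problem. Apart from textbook material, we only quote the classical theorem of Cohn-Vossen and Huber.

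Several ingredients are borrowed. The description of a surface by its tangent horospheres, with its relation to the Schwarzian derivative, is due to Epstein \cite{E}, and the link between flatness and harmonicity is the basis of \cite{GMM}. Lemma \ref{tietze} adapts an argument of Tietze \cite{T}; convexity near an embedded singularity was first proved in \cite{GMi}. The extremal function is that of weighted potential theory \cite{ST}, and Proposition \ref{convex} follows the strategy of the convex envelope method of \cite{ALL}. The analogous problem for the equation $\det D^2f=1$ was solved in \cite{GMMi}, and by comparison arguments in \cite{JX}.

The paper is organized as follows. Section 2 reduces the surface to a subharmonic function. Section 3 constructs the examples, and Section 4 contains the classification. The Appendix, on which nothing else depends, writes all the surfaces with two singularities in theta functions and decides which of them are canonical.

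\section{Flat surfaces in $\HH$ with isolated singularities}

We write $\HH=\{X=(x,t):x\in\C,\ t>0\}$, with metric $(|dx|^2+dt^2)/t^2$ and ideal boundary $\C\cup\{\infty\}$. For $w\in\C$ put
$$b_X(w)=\log\frac{|w-x|^2+t^2}{t}.$$
As a function of $X$ this is a Busemann function: it is $1$-Lipschitz and its sublevel sets are the horoballs at $w$. As a function of $w$ it gives the visual metric $2e^{-b_X}|dw|$ from $X$, and $\Delta b_X=4e^{-2b_X}$.

Accordingly, under isometries and changes of coordinate we transform a function $v$ so as to preserve the metric $e^{-v}|dw|$. If $w=g(z)$ is conformal, $v$ becomes $V=v\circ g-\log|g'|$, and differentiation gives
\begin{equation}\label{schw}
V_{zz}+V_z^2+\tfrac12\{g,z\}=(v_{ww}+v_w^2)\,g'^2,
\end{equation}
where $\{g,z\}$ is the Schwarzian derivative. In particular, $\rho=e^{2v}|v_{ww}+v_w^2|$ is invariant under isometries, and so is the sign of $\Delta v$.

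Let $K\subset\HH$ be a nonempty closed convex set. If $w$ is not an ideal point of $K$, we define the \emph{support function}
$$v(w)=\min_{X\in K}b_X(w).$$
Horoballs are strictly convex, so the minimum is attained at a single point $\Pi(w)\in\partial K$, which depends continuously on $w$. We have $\Pi(w)=X$ exactly when the direction from $X$ to $w$ is an outer normal of $K$, that is, the outer normal of a supporting plane at $X$. We identify outer unit normals with their endpoints $w$. Thus $\Pi^{-1}(X)$ is the set of unit vectors in a convex cone, and it is connected if $K$ has interior points.

Any given normal can be brought by an isometry to \emph{normal position}: $w=0$ and $\Pi(0)=(0,1)$. In this position we write $H$ for the Hessian of $v$ at $0$, when it exists.

\begin{lem}\label{support}
\begin{enumerate}
\item[(a)] The function $v$ is locally $C^{1,1}$, and $\Pi=(x,t)$ is given by
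\begin{equation}\label{envelope}
t=\frac{e^{v}}{1+e^{2v}|v_w|^2},\qquad x=w-t\,e^{v}\,\overline{v_w}.
\end{equation}
The eigenvalues of $H$ lie in $[-2,2]$, and $|d\Pi|\le 2e^{-v}|dw|$.
\item[(b)] If $K$ has interior points and $\partial K$ is smooth near $\Pi(w)$, then $\Pi$ is a smooth immersion near $w$. Wherever $\Pi$ is a smooth immersion, it is flat if and only if $v$ is harmonic.
\item[(c)] If $v$ is harmonic on a connected open set, then $\rho\le1$ there, and $\Pi$ has either rank two at every point of the set or rank one at every point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In normal position, $K$ contains $(0,1)$ and lies in $\{|x|^2+t^2\ge1\}$. For $|w|<1$, the horoball at $w$ of Euclidean diameter $1-|w|^2$ lies in the unit ball. Hence
$$\log(1-|w|^2)\le v(w)\le\log(1+|w|^2).$$
So $v$ is touched at each point, from above and from below, by functions with locally uniform $C^2$ bounds. It is therefore $C^{1,1}$, and $-2\le H\le2$. The functions $v$ and $b_{\Pi(w)}$ have the same value and gradient at $w$, and solving for $\Pi(w)$ gives (\ref{envelope}). In normal position this yields
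\begin{equation}\label{dpi}
dt=0,\qquad dx=(I-H/2)\,dw,
\end{equation}
whence the bound on $d\Pi$.

(b) In normal position, a smooth piece of $\partial K$ with principal curvatures $k_1,k_2\ge0$ is a graph $t=1+\frac12\sum(k_i-1)x_i^2+o(|x|^2)$. Its downward normal geodesic at $x$ ends at $w=x+\frac12\nabla t+o(|x|)$. This Gauss map has differential ${\rm diag}((1+k_i)/2)$, and $\Pi$ is its inverse. By (\ref{dpi}), $H$ has eigenvalues $2(k_i-1)/(k_i+1)$, so
$$\Delta v(0)=\frac{4(k_1k_2-1)}{(1+k_1)(1+k_2)}.$$
Here $k_1k_2-1$ is the Gauss curvature.

(c) In normal position $H$ has eigenvalues $\pm2\rho$. So $\rho\le1$, and by (\ref{dpi}) the rank is two where $\rho<1$ and one where $\rho=1$. Locally $\rho$ is the modulus of a holomorphic function, and the maximum principle applies.
\end{proof}

\begin{defi}
Let $\Sigma$ be a connected surface without boundary and $\cF\subset\Sigma$ a finite set. A continuous injective map $\psi:\Sigma\to\HH$ is a complete flat embedding with set of isolated singularities $\cP=\psi(\cF)$ if it is a flat immersion on $\Sigma\setminus\cF$, its unit normal has no limit at any point of $\cF$, and it maps divergent curves to curves of infinite length.
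\end{defi}

This is the class studied in \cite{CMM}; the condition on the normal says that the surface, and not just its parametrization, fails to be $C^1$. Properness is not assumed. Of the hypothesis that there is one end, we shall only use that $\Sigma$ is not compact.

\begin{lem}\label{tietze}
Let $B$ be $\HH$ or an open ball in it. Let $S$ be a connected topological surface, closed in $B$, which is smooth with $k_1k_2>0$ outside a finite set $F$. Then $S=B\cap\partial K$ for a closed convex set $K$ with interior points.
\end{lem}

\begin{proof}
As $B\setminus F$ is simply connected, $S\setminus F$ divides it into two components, one on each side. Let $U$ be the one towards which $S$ bends. A geodesic tangent to $S\setminus F$ leaves $\overline U$ on both sides of the point of contact.

Join two points of $U$ by a polygon $X_0X_1\dots X_k$ in $U$. After an arbitrarily small change of the vertices, no solid triangle $X_0X_iX_{i+1}$ meets $F$. Suppose $[X_0,X_i]\subset U$, and slide $Y$ from $X_i$ to $X_{i+1}$. A first segment $[X_0,Y]$ not contained in $U$ would lie in $\overline U$ and be tangent to $S\setminus F$, which is impossible. By induction $[X_0,X_k]\subset U$. So $K=\overline U$ is convex.
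\end{proof}

\begin{teo}[\cite{CV}, \cite{H}]\label{huber}
A connected, oriented, complete, noncompact Riemannian surface $N$ with integrable curvature is conformally a compact Riemann surface minus finitely many points, and its total curvature is at most $2\pi\chi(N)$.
\end{teo}

For a nonempty finite set $\cP\subset\HH$ we put $\varphi_\cP=\min_{P\in\cP}b_P$.

\begin{teo}\label{structure}
Let $\psi:\Sigma\to\HH$ be a complete flat embedding, with $\Sigma$ noncompact and singular set $\cP\ne\emptyset$. After an isometry, $\psi(\Sigma)$ bounds a convex set whose only ideal point is $\infty$. Its support function $v$ is subharmonic on $\C$, satisfies $v\le\varphi_\cP$, is harmonic where $v<\varphi_\cP$, and
$$v(w)=\beta\log|w|+O(1)\quad(w\to\infty)$$
for some $\beta\in(0,1]$. The surface stays at bounded distance from a geodesic if and only if $\beta=1$.
\end{teo}

\begin{proof}
\emph{The surface of normals.} Given $p\in\Sigma$, take a closed disc $E$ around $p$ and a ball $B$ about $\psi(p)$ which misses $\psi(\partial E)$. Lemma \ref{tietze} applies to the component of $\psi(E)\cap B$ through $\psi(p)$. So $\psi$ locally parametrizes the boundary of a convex body, even at the singular points.

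Let $N$ be the set of pairs $(p,\nu)$, where $\nu$ is an outer unit normal of such a body at $\psi(p)$. The projection $N\to\Sigma$ is proper and onto, with connected fibres, so $N$ is connected and noncompact. The map $g:N\to\C\cup\{\infty\}$ sending $\nu$ to its endpoint is a local homeomorphism, and makes $N$ a Riemann surface. The local support functions define a conformal metric $\mu=e^{-v}|dw|$ on $N$. It is complete, because $|d\Pi|\le2\mu$.

Let $D_1,\dots,D_n\subset N$ be the fibres over the singular points $P_1,\dots,P_n$. Outside them, $v$ is harmonic and $\Pi$ is an immersion. On $D_j$ we have $v=b_{P_j}$, and $\partial D_j$ has measure zero by convexity. Since $v$ is $C^{1,1}$, it is subharmonic.

Each $D_j$ has interior points. Otherwise $v$ would be harmonic across $D_j$, and $\Pi$ would be an immersion there by Lemma \ref{support}(c). As $\Pi$ is constant on the connected set $D_j$, this set would be a point, and the normal would have a limit at $P_j$.

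Thus $\mu$ has finite positive total curvature $\int\Delta v=2\pi\beta$. Smoothing the conformal factor on a compact set changes neither this integral nor completeness. By Theorem \ref{huber}, $\chi(N)>0$. So $N$ is conformally $\C$, and $\beta\le1$.

\smallskip
\emph{The Gauss map.} Write $\mu=e^{-V}|dz|$ on $N=\C$. Then $V=U+{\rm Re}\,f$, where $f$ is entire and $U$ is the logarithmic potential of the bounded, compactly supported function $\Delta V/2\pi$. Since $U$ is bounded below, the flat metric $|e^{-f}dz|=e^U\mu$ is complete. A primitive of $e^{-f}$ is then a covering map of $\C$, hence affine, and $f$ is constant. Consequently, as $z\to\infty$,
\begin{equation}\label{growth}
V=\beta\log|z|+O(1),\qquad V_z=O(|z|^{-1}),\qquad V_{zz}=O(|z|^{-2}).
\end{equation}
The function $\{g,z\}$ is entire, because $g$ is locally injective. For large $|z|$, (\ref{schw}) and $\rho\le1$ give
$$\tfrac12|\{g,z\}|\le e^{-2V}+|V_{zz}+V_z^2|\longrightarrow0 .$$
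By Liouville's theorem $\{g,z\}=0$, so $g$ is a M\"obius transformation. After an isometry, $g(z)=z$ and $V=v$.

\smallskip
\emph{Global convexity.} By (\ref{envelope}) and (\ref{growth}), the point of the surface with normal $w$ satisfies
\begin{equation}\label{end}
t\asymp|w|^\beta,\qquad x=w+O(|w|^{2\beta-1})\qquad(w\to\infty).
\end{equation}
So $\psi$ is proper, and Lemma \ref{tietze} with $B=\HH$ gives $\psi(\Sigma)=\partial K$ with $K$ convex. A slab $\{t<\delta\}$ misses $\partial K$ and has convex hull $\HH$, so it misses $K$. Hence $\infty$ is the only ideal point of $K$.

The outer normals of $K$ are the points of $N$, so $v$ is its support function. Therefore $v\le\varphi_\cP$, with equality exactly on the sets $D_j$. Finally, by (\ref{end}), $|x|/t$ is bounded if and only if $\beta=1$, which is the last assertion.
\end{proof}

\section{Extremal examples}

Fix a nonempty finite set $\cP\subset\HH$ and $\beta\in(0,1]$. Call a subharmonic function $s$ on $\C$ \emph{admissible} if $s\le\varphi_\cP$ and $s-\beta\log^+|w|$ is bounded above.

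\begin{lem}\label{perron}
There is a largest admissible function $v$. It is harmonic where $v<\varphi_\cP$, and $v-\beta\log^+|w|$ is bounded. A continuous admissible function with these two properties equals $v$.
\end{lem}

\begin{proof}
The function $\beta\log^+|w|-C$ is admissible for large $C$. By the maximum principle on $|w|>1$, every admissible function is at most $\beta\log^+|w|+\max_{|w|\le1}\varphi_\cP$. So the upper semicontinuous regularization $v$ of their supremum is admissible and has the stated growth. A point where $v<\varphi_\cP$ lies in a disc on which a constant separates $v$ from $\varphi_\cP$. The Poisson modification of $v$ on a smaller disc is admissible, so $v$ is harmonic there.

Let $s$ be as in the last assertion. It tends to $+\infty$, so it is not harmonic on all of $\C$, and the open set $\{s<\varphi_\cP\}$ has nonempty compact complement. On that complement $v\le s$. On the open set, $v-s$ is subharmonic and bounded above, so it extends subharmonically to $\infty$. The maximum principle gives $v\le s$, and hence $v=s$.
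\end{proof}

With this function $v$ we define the closed set
$$K(\cP,\beta)=\{X\in\HH:\ b_X\ge v\ \mbox{ on }\C\}.$$
It contains $\cP$. Evaluating at $w=x$, we see that
\begin{equation}\label{height}
t\ge e^{v(x)}\quad\mbox{for all }(x,t)\in K(\cP,\beta),
\end{equation}
so it has no ideal points in $\C$. We shall prove in Proposition \ref{convex} that its boundary is parametrized by (\ref{envelope}).

\subsection{Rotational examples}\label{rot}

Let $\cP=\{(0,1)\}$ and $\tau^2=\beta/(2-\beta)$. The obstacle $\log(1+|w|^2)$ is a convex function of $\log|w|$, with slope $\beta$ at $|w|=\tau$. Continuing it by its tangent line, Lemma \ref{perron} gives
\begin{equation}\label{radial}
v(w)=\begin{cases}\log(1+|w|^2),&|w|\le\tau,\\ \log(1+\tau^2)+\beta\log(|w|/\tau),&|w|\ge\tau.\end{cases}
\end{equation}
For $\beta<1$, (\ref{envelope}) gives the surface of revolution with vertex $(0,1)$ whose normal geodesics join $w$ to $w-1/v_w=(1-2/\beta)w$, for $|w|>\tau$. This is the half hourglass of \cite[Section 3.1]{CMM} with parameter $a=1-\beta$. For $\beta=1$, (\ref{envelope}) gives the vertical ray above $(0,1)$.

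\subsection{Examples with several isolated singularities}

\begin{pro}\label{convex}
The set $K=K(\cP,\beta)$ is convex, contains the vertical ray above each of its points, and has support function $v$. It can lie in a geodesic only if $\beta=1$ and $\cP$ lies in a vertical line.
\end{pro}

\begin{proof}
\emph{Convexity.} Move two points of $K$ by an isometry to $X=(0,t_1)$ and $Y=(0,t_2)$, with $t_1<t_2$. The transformed $v$ is still subharmonic on $\C$: if $\infty$ goes to $w_0\in\C$, then $v=(2-\beta)\log|w-w_0|+O(1)$ there. On the circles $|w|=t_1$ and $|w|=t_2$ we have $v\le\log(2|w|)$, so the same holds between them. If $Z=(0,t)$ and $t_1\le t\le t_2$, then $e^{b_Z}=t+|w|^2/t$, and so
$$b_Z\ge b_X\ \mbox{ for }|w|\le t_1,\qquad b_Z\ge\log(2|w|),\qquad b_Z\ge b_Y\ \mbox{ for }|w|\ge t_2.$$
Hence $b_Z\ge v$. (At the point sent to $\infty$, this follows from the mean value inequality.) So $Z\in K$. Since $\beta\le1$, the same argument on $|w|>t_1$, after a horizontal translation only, gives the vertical rays.

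Let $v_K$ be the support function of $K$. Clearly $v\le v_K\le\varphi_\cP$. To prove $v_K=v$, it suffices to show that $v_K$ is admissible.

\smallskip
\emph{Growth of $v_K$.} A vertical ray in $K$ gives $v_K\le\log|w|+O(1)$, which settles the case $\beta=1$. Let $\beta<1$, choose $C$ with $e^{v(\zeta)}\le C(1+|\zeta|)^\beta$, and put $t=2C(1+|w|)^\beta$. For large $|w|$, concavity of the power gives, for all $\zeta\in\C$,
$$e^{v(\zeta)}\le t/2+|\zeta-w|\le t+|\zeta-w|^2/t .$$
So $(w,t)\in K$ and $v_K(w)\le\log t$, as required. These points and the vertical rays also give the last assertion of the proposition.

\smallskip
\emph{Subharmonicity of $v_K$.} As $v_K$ is $C^{1,1}$, it is enough to prove $\Delta v_K(w)\ge0$ at each point $w$ where it is twice differentiable. If $v_K(w)=v(w)$, this follows from $v_K\ge v$ and the mean value inequality for $v$.

Suppose $v_K(w)>v(w)$, and let $X=\Pi(w)$. The function $b_X-v\ge0$ is lower semicontinuous and tends to $+\infty$. Its minimum is $0$, since otherwise $X$ would be interior to $K$. A point $w'$ where it vanishes is a second outer normal at $X$.

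The directions $w$ and $w'$ are not opposite. If they were, $K$ would lie in the plane through $X$ orthogonal to them. This plane would be vertical and contain $\cP$. Reflection in it would preserve $v$ and $b_X$ and exchange $w$ with $w'$, giving $v(w)=b_X(w)=v_K(w)$.

So the short great circle arc from $w$ to $w'$ consists of normals at $X$. In normal position it is a segment issuing from $0$, along which $v_K=\log(1+|\cdot|^2)$. The second derivative of $v_K$ at $0$ is thus $2$ in this direction. It is at least $-2$ in the orthogonal direction, by Lemma \ref{support}(a). Hence $\Delta v_K\ge0$.
\end{proof}

\begin{teo}\label{existence}
If $K=K(\cP,\beta)$ does not lie in a geodesic, then $\partial K$ is a complete embedded flat surface with one end, whose singular set is a nonempty subset of $\cP$. If $\cP$ has at least two points, $P\in\cP$ is singular if and only if $P\notin K(\cP\setminus\{P\},\beta)$.
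\end{teo}

\begin{proof}
For $X\in K$, the fibre $\Pi^{-1}(X)=\{v=b_X\}$ is compact. Let $\cP_0$ consist of the points of $\cP$ with more than one outer normal, and let $\Omega=\C\setminus\Pi^{-1}(\cP_0)$. The continuous function $v$ is harmonic on $\Omega$ off a finite set, hence on $\Omega$. It is not harmonic on $\C$, so $\cP_0\neq\emptyset$.

Suppose $\Pi$ had rank one on a component of $\Omega$. A fibre would meet this component in a compact curve without boundary. The corresponding convex cone of normals would then be a plane, and $K$ would lie in the orthogonal geodesic. So, by Lemma \ref{support}, $\Pi$ is a flat immersion on $\Omega$.

In particular $K$ lies in no plane, and so has interior points. The fibres of $\Pi$ are then connected, so $\Pi$ maps $\Omega$ bijectively onto $\partial K\setminus\cP_0$. Thus $\partial K$ is flat, with singular set $\cP_0$. It is complete because it is closed. In the Klein model it is the boundary of a compact convex body minus one point, so it has one end.

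Now let $v'$ and $K'$ correspond to $\cP\setminus\{P\}$. If $P\notin\cP_0$, the last assertion of Lemma \ref{perron} gives $v=v'$, so $P\in K=K'$. Conversely, if $P\in K'$, then $v'$ is admissible for $\cP$. So $v=v'$, and the singular points of $\partial K=\partial K'$ lie in $\cP\setminus\{P\}$.
\end{proof}

\section{Characterizations}

\begin{teo}\label{main}
Up to isometries, the complete flat embeddings in $\HH$ with one end and $n\ge1$ isolated singularities are exactly the surfaces $\partial K(\cP,\beta)$, where $\cP$ has $n$ points and
\begin{itemize}
\item $0<\beta<1$, if $n=1$;
\item $0<\beta\le1$ and $P\notin K(\cP\setminus\{P\},\beta)$ for all $P\in\cP$, if $n\ge2$.
\end{itemize}
The singular set is $\cP$. Two of these surfaces are congruent if and only if they have the same $\beta$ and their singular sets differ by an isometry fixing $\infty$.
\end{teo}

\begin{proof}
Place the surface as in Theorem \ref{structure}. By Lemma \ref{perron}, the support function of the convex set that it bounds is the largest admissible function for $(\cP,\beta)$. By Proposition \ref{convex} and (\ref{envelope}), the surface is $\partial K(\cP,\beta)$. The stated conditions follow from Section \ref{rot} and Theorem \ref{existence}.

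Conversely, under these conditions no point of $\cP$ is vertically above another, and $K(\cP,\beta)$ does not lie in a geodesic by Proposition \ref{convex}. So Theorem \ref{existence} applies.

Finally, a congruence must fix the ideal point $\infty$. Isometries fixing $\infty$ are Euclidean similarities, so they preserve $\beta$ and commute with the construction.
\end{proof}

By Section \ref{rot}, $K(\{P\},\beta)$ is the solid half hourglass with vertex $P$ if $\beta<1$, and the vertical ray above $P$ if $\beta=1$. So the cases considered in \cite{CMM} read as follows.

\begin{cor}
The complete flat embeddings with one end and one isolated singularity are the half hourglasses. Those with one end and two isolated singularities are, up to isometries, the surfaces $\partial K(\{P_1,P_2\},\beta)$ with $0<\beta\le1$, $P_1\notin K(\{P_2\},\beta)$ and $P_2\notin K(\{P_1\},\beta)$.
\end{cor}

\begin{cor}\label{counter}
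Let $P_1=(0,1)$, $P_2=(1,1)$ and $0<\beta<1$. Then $\partial K(\{P_1,P_2\},\beta)$ is a complete embedded flat surface with one end and two isolated singularities, and it is not congruent to a canonical example of \cite{CMM}.
\end{cor}

\begin{proof}
By (\ref{height}) and (\ref{radial}), $P$ is the only lowest point of $K(\{P\},\beta)$. So both $P_1$ and $P_2$ are singular. By Theorem \ref{structure}, the surface does not stay at bounded distance from a geodesic.

A canonical example is, by definition, given by (\ref{envelope}) with $w=g(z)$, $v=2u(z)$ and $v_w=F(z)$, for certain functions recalled in the Appendix. At its end $z_0$, the function $g$ is holomorphic, $e^{2u}\asymp|z-z_0|$, and $F$ has a simple pole. Hence $t\asymp|z-z_0|$ and $x-g(z_0)=O(|z-z_0|)$. So the example stays at bounded distance from the vertical geodesic over $g(z_0)$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.2]{CMM} takes the coefficient of $\log|z-z_0|$ in $u$ to be $1/2$, and then deduces the condition {\rm(C2)} below. That value is equivalent to {\rm(C2)}, as (\ref{identity}) shows. In general the coefficient is $1-\beta/2$.
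\end{remark}

\section{Appendix}

We now give explicit formulas for two singularities, by extending the computation of \cite[Section 4]{CMM}. Let $\A_r=\{r<|z|<1\}$. For $z_j\in(-1,-r)$ put
$$\vartheta(z)=\Big(1-\frac1z\Big)\prod_{k\ge1}(1-r^{2k}z)(1-r^{2k}/z),\qquad Q_j(z)=\frac{\vartheta(z_j/z)}{\vartheta(z_jz)},\qquad q_j=\frac{zQ_j'}{z_jQ_j}.$$
On $\overline{\A_r}$, the function $Q_j$ is holomorphic, and its only zero is a simple one at $z_j$. Its modulus is $1$ on $|z|=1$ and, since $\vartheta(z/r^2)=-z\vartheta(z)$, it is $r|z_j|$ on $|z|=r$. So $q_j$ is real on $\partial\A_r$ and has a simple pole of residue $1$ at $z_j$.

Consider the formulas
\begin{equation}\label{theta}
\begin{gathered}
R=aq_0+a',\qquad R(z_1)=1,\qquad R(z_2)=0,\qquad F=R/g,\\
g^2=\frac{R}{1-R}\,\frac{Q_1^{\varepsilon_1}}{Q_2^{\varepsilon_2}}\,z^k,\qquad
e^{2u}=\frac{|Q_0|^{1-\beta}\,|Q_1|^{\varepsilon_1}\,|z|^m}{|1-R|},
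\end{gathered}
\end{equation}
where $a\neq0$, $a'$ and $m$ are real, $k$ is an integer and $\varepsilon_j\in\{-1,0,1\}$. When $\varepsilon_j=0$ we allow $z_j\in\{-1,-r\}$. The \emph{canonical examples} are the case $\beta=\varepsilon_1=\varepsilon_2=1$, $k=-2$, with $0<R<1$ on $\partial\A_r$ and
\begin{itemize}
\item[(C1)] $m+z_1q_1(z_2)=-z_2R'(z_2)$,
\item[(C2)] $z_1q_1(z_0)-z_2q_2(z_0)=2$,
\item[(C3)] $z_1z_2r^{2(m+2)}=1$.
\end{itemize}

\begin{teo}
Every complete flat embedding with one end and two isolated singularities $P_1,P_2$ is congruent to one given by (\ref{envelope}) and (\ref{theta}), with $w=g$, $v=2u$ and $v_w=F$. It is congruent to a canonical example if and only if $\beta=1$ and both endpoints of the geodesic through $P_1$ and $P_2$ are interior to $D_1\cup D_2$, where $D_j=\Pi^{-1}(P_j)$.
\end{teo}

\begin{proof}
Move the singularities to $P_j=(0,t_j)$, with $1=t_1<t_2$. The end goes to a point $w_0\neq0,\infty$, since neither singularity lies on the ray from the other to the end. Near it, $v=(2-\beta)\log|w-w_0|+O(1)$.

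The $D_j$ are disjoint closed Jordan domains. Let $g$ map some $\A_r$ conformally onto their complement in the sphere, with $|z|=1$ going to $\partial D_1$ and $z_0=g^{-1}(w_0)\in(-1,-r)$. Put $2u=v\circ g$ and $R=(wv_w)\circ g$. The isometry $w\mapsto1/w$ changes $v$ into $v-2\log|w|$ and $R$ into $1-R$. So $R$ is holomorphic except for a simple pole at $z_0$, with $R=0$ where $g=0$ and $R=1$ where $g=\infty$. On $\partial D_j$, the functions $v$ and $b_{P_j}$ agree to first order. Hence, on the corresponding circle,
\begin{equation}\label{boundary}
0\le R\le1,\qquad |g|^2=\frac{t_j^2R}{1-R},\qquad e^{2u}=\frac{t_j}{1-R}.
\end{equation}

Integrating $R\,dz/z$ over $\partial\A_r$ shows that the residue $a$ of $R$ is real. Then $R-aq_0$ is holomorphic with real boundary values, so it is a real constant. By the intermediate value theorem, $R$ takes the values $1$ and $0$ at points $z_1,z_2\in[-1,-r]$.

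By reflection, $R$ has degree two on the double of $\A_r$. An interior $z_j$ has a mirror image, and a boundary $z_j$ is a double point by (\ref{boundary}). So these values are taken nowhere else in $\overline{\A_r}$, and interior $z_j$ are simple. Set $\varepsilon_j=0$ if $z_j\in\partial\A_r$. Otherwise set $\varepsilon_j=-1$ if $g(z_j)\in\{0,\infty\}$, and $\varepsilon_j=1$ if not. The functions
$$\log\Big|\frac{g^2(1-R)Q_2^{\varepsilon_2}}{R\,Q_1^{\varepsilon_1}}\Big|,\qquad 2u-\log\frac{|Q_0|^{1-\beta}|Q_1|^{\varepsilon_1}}{|1-R|}$$
are then harmonic in $\A_r$. By (\ref{boundary}), they vanish on $|z|=1$ and are constant on $|z|=r$.

A point $z_j$ on the boundary is no exception. Near it, the $C^{1,1}$ bound on $v$ gives $|R|\le C|g|^2$ if $j=2$, and $|1-R|\le C|g|^{-2}$ if $j=1$. So the two functions grow at most logarithmically, and odd reflection removes the singularity. Both are therefore multiples of $\log|z|$. After a rotation about the vertical axis, this is (\ref{theta}).

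Suppose now that $0$ and $\infty$ are interior to $D_1\cup D_2$. Then $\varepsilon_1=\varepsilon_2=1$ and $0<R<1$ on $\partial\A_r$. By convexity $D_1\subset\{|w|\le1\}$ and $D_2\subset\{|w|\ge t_2\}$, so $g$ has winding number $-1$ about $0$ along $|z|=1$. That of $Q_1/Q_2$ is $0$, as one sees by moving $z_1$ to $z_2$. Hence $k=-2$, and the identity $2u_z=Rg'/g$ becomes
\begin{equation}\label{identity}
(1-\beta)z_0q_0+z_1q_1+m=R\,(z_1q_1-z_2q_2-2).
\end{equation}
The residues at $z_0$ show that (C2) holds if and only if $\beta=1$. In that case the value at $z_2$ gives (C1). On $|z|=r$, (\ref{boundary}) gives $t_2^2=z_1/(z_2r^2)$ and $t_2=|z_1|r^{m+1}$, hence (C3).

Conversely, let the surface be a canonical example. Then $\beta=1$, by the proof of Corollary \ref{counter}. The singularities lie on the vertical axis, and the outer Gauss map is $g$ or $g-1/F=g(R-1)/R$. The latter takes the values $0$ and $\infty$ in $\A_r$. If it were the outer Gauss map, the curves $\partial D_j$ would not separate $0$ from $\infty$; but it winds about $0$ along $|z|=1$, as $g$ does. So the outer Gauss map is $g$, which omits $0$ and $\infty$ on $\overline{\A_r}$.
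\end{proof}

\begin{remark}
The second condition does not follow from $\beta=1$. Take the end at $\infty$, $P_1=(0,1)$ and $P_2=(1,2)$. The geodesic from $P_1$ through $P_2$ is rising at both points, and $K$ contains the vertical rays above them. So its forward endpoint lies in neither $D_1$ nor $D_2$.
\end{remark}

\begin{thebibliography}{GMMi}

\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem[CV]{CV} S. Cohn-Vossen, K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen, \emph{Compositio Math.} 2 (1935), 69--133.

\bibitem[CMM]{CMM} A. V. Corro, A. Mart\'inez and F. Mil\'an, Complete flat surfaces with two isolated singularities in hyperbolic 3-space, arXiv:0905.2371 (2009). All our statements about this paper refer to the arXiv text.

\bibitem[E]{E} C. L. Epstein, Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, Princeton University, 1984.

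\bibitem[GMM]{GMM} J. A. G\'alvez, A. Mart\'inez and F. Mil\'an, Flat surfaces in the hyperbolic 3-space, \emph{Math. Ann.} 316 (2000), 419--435.

\bibitem[GMMi]{GMMi} J. A. G\'alvez, A. Mart\'inez and P. Mira, The space of solutions to the Hessian one equation in the finitely punctured plane, \emph{J. Math. Pures Appl.} 84 (2005), 1744--1757.

\bibitem[GMi]{GMi} J. A. G\'alvez and P. Mira, Embedded isolated singularities of flat surfaces in hyperbolic 3-space, \emph{Calc. Var. Partial Differential Equations} 24 (2005), 239--260.

\bibitem[H]{H} A. Huber, On subharmonic functions and differential geometry in the large, \emph{Comment. Math. Helv.} 32 (1957), 13--72.

\bibitem[JX]{JX} T. Jin and J. Xiong, Solutions of some Monge--Amp\`ere equations with isolated and line singularities, arXiv:1212.4206.

\bibitem[KUY]{KUY} M. Kokubu, M. Umehara and K. Yamada, Flat fronts in hyperbolic 3-space, \emph{Pacific J. Math.} 216 (2004), 149--175.

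\bibitem[ST]{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem[T]{T} H. Tietze, \"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, \emph{Math. Z.} 28 (1928), 697--707.

\bibitem[Yu]{Yu} Z. Yu, Surfaces of constant mean curvature one in the hyperbolic three-space with irregular ends, \emph{Tohoku Math. J.} 53 (2001), 305--318.

\bibitem[Z]{Z} X. Zhao, The Weyl problem for planar CBB$(-1)$ surfaces in hyperbolic 3-space, arXiv:2610.35744.

\end{thebibliography}

\end{document}
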